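# Single-particle localization of $\mathbb Z_n$ Fock parafermions requires even $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of short chains suggests that the disordered tight-binding model of $\mathbb Z_3$ Fock parafermions (FPFs) localizes in a many-body rather than a single-particle way. We prove that single-particle localization is impossible in this model at every disorder strength, and we trace the obstruction to the parity of $n$. Consider all Hermitian, number-conserving, homogeneous nearest-neighbor $\mathbb Z_n$ chains in a random potential in which a lone particle can hop. One of them obeys the zero-velocity Lieb-Robinson bound of an Anderson insulator if and only if $n$ is even. For the $\mathbb Z_3$ tight-binding model, commutators between any two sites reach order one within an explicit time. We also give a $\mathbb Z_3$ chain whose light cone is provably logarithmic at every disorder strength.

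## I. Introduction

A disordered chain can be an insulator in two ways. In an Anderson insulator, a local perturbation stays local forever. This is expressed by a zero-velocity Lieb-Robinson bound, which Hamza, Sims, and Stolz proved for the spin-$\frac12$ $XY$ chain [1]. In a many-body localized (MBL) system, distant degrees of freedom dephase each other, and information spreads inside a logarithmic light cone [2].

Bahovadinov *et al.* [3] studied the tight-binding chain of $\mathbb Z_3$ FPFs [4,5] in a random potential. From chains of up to 14 sites, they concluded that it exhibits MBL instead of Anderson localization, and they attributed this to the statistics of the particles. Camacho *et al.* [6] reached the same conclusion numerically. Reference [3] ends by asking for a Hermitian parafermionic model with single-particle localization.

The known free parafermion chains are non-Hermitian [7], with the exception of those that split into fermions. McCann [8] constructed such Hermitian chains when $n$ is a power of two, and left prime $n$ open. Rigorous work on interacting disordered chains mostly gives upper bounds on spreading for spin $\frac12$ [9–12]. In the opposite direction, Elgart, Klein, and Stolz [13] showed that an energy-restricted zero-velocity bound for the $XXZ$ chain needs counterterms. Huang [14] derived extensive late-time entanglement for generic local Hamiltonians. Neither result excludes Anderson localization throughout a class of models, where the couplings may be fine-tuned.

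Here we turn the conclusion "many-body, not single-particle" of Ref. [3] into a theorem. It holds at every disorder strength, for arbitrarily long chains, and for every nearest-neighbor model with odd $n$ and a mobile particle. This settles the question of Ref. [3] for nearest-neighbor chains. We do not prove the other conclusion of Ref. [3], the existence of a transition at finite disorder.

Section II defines the models, and Sec. III introduces the probes of localization. The results are stated and derived in Sec. IV and discussed in Sec. V.

## II. Fock parafermion chains with correlated hopping

Each site of an open chain of length $L$ has states $|0\rangle,\dots,|n-1\rangle$, a number operator $N_j$, and a lowering operator $B_j=\sum_{a=1}^{n-1}|a-1\rangle\langle a|$. With $\omega=e^{2\pi i/n}$, the FPF operators are $F_j=\omega^{N_1+\dots+N_{j-1}}B_j$.

The strings cancel in every number-conserving polynomial in $F_j$, $F_{j+1}$, and their adjoints. The general homogeneous nearest-neighbor FPF chain in a random potential is therefore

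$$H=\sum_{j=1}^{L-1}v_{j,j+1}+\sum_{j=1}^L h_jN_j. \tag{1}$$

Here $v$ is any Hermitian two-site operator that conserves particle number. It may contain correlated hopping, hopping of several particles at once, and density interactions. We subtract a constant so that the vacuum $\Omega$ has zero energy. The fields $h_j$ are independent and uniform on $[-W,W]$, with any $W>0$.

The tight-binding model of Ref. [3], here with open ends and independent fields, is

$$n=3,\qquad v_{j,j+1}=-\big(F_j^\dagger F_{j+1}+\text{H.c.}\big)=-\big(B_j^\dagger\omega^{N_j}B_{j+1}+\text{H.c.}\big). \tag{2}$$

We call $k$ particles on one site a *pile*. The amplitudes for emitting a pile onto an empty neighbor on the right or left, leaving $a$ particles behind, are

$$u_k^+(a)=\langle a,k|v|a+k,0\rangle,\qquad u_k^-(a)=\langle k,a|v|0,a+k\rangle. \tag{3}$$

They are defined to be zero unless $0\le a\le n-1-k$. A pile moves through the vacuum with amplitude $J_k=u_k^+(0)=u_k^-(0)^*$. Throughout we assume $J_1\ne0$, so that a lone particle can move.

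Let $\mathcal K=\{k\ge1:J_k\neq0\}$. For $k\in\mathcal K$, put $\rho_k^\pm(a)=|u_k^\pm(a)/J_k|^2$. We say that $v$ satisfies the *Pauli condition* if

$$n\text{ is even,}\qquad \rho_1^\pm(a)=\begin{cases}1,&a\text{ even},\\0,&a\text{ odd},\end{cases}\qquad 0\le a\le n-1. \tag{4}$$

This condition fails for every $v$ when $n$ is odd. It also fails for the plain hopping $F_j^\dagger F_{j+1}+\text{H.c.}$ for every $n\ge3$.

## III. Localization characterizations

### A. Light cones

Write $A(t)=e^{iHt}Ae^{-iHt}$ and define

$$C_{xy}(T)=\sup_{|t|\le T}\ \max_{A_x,A'_y}\big\|[A_x(t),A'_y]\big\|, \tag{5}$$

where $A_x$ and $A'_y$ are operators of norm at most one on the sites $x$ and $y$. Following Ref. [1], we take single-particle localization to mean

$$\mathbb E\,C_{xy}(\infty)\le Ce^{-\mu|x-y|}, \tag{6}$$

with $C,\mu>0$ independent of $L$, $x$, and $y$.

We use one result from Ref. [1]: Eq. (6) holds for the open isotropic spin-$\frac12$ $XY$ chain in independent, identically distributed fields with a bounded, compactly supported density. The maximum over operators in Eq. (5) costs only a constant, by expansion in a basis.

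### B. Poles of the strong-field expansion

Let $m=(m_1,\dots,m_L)$ denote a configuration, and let $e_x$ be the configuration with one particle at $x$. Take a small complex ball of fields on which all the numbers $m\cdot h$ are distinct, and let $\mathcal U$ be the union of its large dilations. On $\mathcal U$, each $m$ labels a simple eigenvalue with a convergent expansion

$$E_m(h)=m\cdot h+\sum_{\alpha\ge1}E_m^{(\alpha)}(h). \tag{7}$$

The term $E_m^{(\alpha)}$ is rational and homogeneous of degree $1-\alpha$. A linear relation among the $E_m$ that holds identically therefore holds order by order.

Let $\Delta\in\mathbb Z^L$ have coprime entries with sum zero, and let its first and last nonzero entries be $R$ bonds apart. We require that the transition $m\to m+\Delta$ carries a nonzero number of particles across each of these $R$ bonds.

For an integer $s\neq0$, define $M(m\to m+s\Delta)$ as a sum over the orders in which the $R$ bonds can act, once each, to produce this transition. Each order contributes the product of its $R$ matrix elements of $v$, divided by $\prod(m-m')\cdot h$ over its $R-1$ intermediate configurations $m'$. Forbidden configurations contribute zero.

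**Lemma 1.** *At generic real points of the plane $\Delta\cdot h=0$,*

$$\operatorname{Res}_\Delta(m):=-\lim\,(\Delta\cdot h)\,E_m^{(2R)}=\sum_{s\ne0}\frac{|M(m\to m+s\Delta)|^2}{s}. \tag{8}$$

The derivation is in the Appendix. If $E_{m+m'}=E_m+E_{m'}$ identically, then the residues (8) are additive in the same way for every such $\Delta$.

## IV. Analytical results

**Theorem 1.** *(a) Suppose that $v$ violates the Pauli condition, and let $L\ge24n^2$. For almost every $h\in\mathbb R^L$ there are sites with $|x-y|\ge\lfloor L/24n^2\rfloor$ and*

$$C_{xy}(\infty)\ge \frac{L^{-1-n/2}}{5n^{3/2}}. \tag{9}$$

*In particular, Eq. (6) fails for every $W>0$.*

*(b) For every even $n$ there is a $v$ with $J_1\ne0$ for which Eq. (6) holds for every $W>0$.*

For the model of Ref. [3], the failure is of order one and occurs for all pairs of sites.

**Theorem 2.** *Consider the model (2) with $L\ge3$ and any $W>0$. Almost surely, for all $x,y$,*

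$$\lim_{T\to\infty}\frac1T\int_0^T\big\|[B_x^\dagger(t),B_y^\dagger]\,\Omega\big\|^2dt=2. \tag{10}$$

*Moreover, let $0<\eta<1$ and $c_W=\ln(4W+8)+\max(0,1-\ln W)$. With probability at least $1-\eta$, we have $C_{xy}(T)\ge1$ for all $x,y$ at $T=L\exp(c_WL^4/\eta)$.*

Theorem 1 still allows logarithmic spreading, and this is realized by a $\mathbb Z_3$ chain that contains only hopping and the random potential.

**Theorem 3.** *Let $n=3$ and $v=-|01\rangle\langle10|-|10\rangle\langle01|$. For every $W>0$ there are $C,\mu>0$, independent of $L$, such that*

$$\mathbb E\,C_{xy}(T)\le C(1+T)^2e^{-\mu|x-y|}. \tag{11}$$

*Conversely, for every $h\in[-W,W]^L$ and $L\ge2$, we have $C_{1L}(T)\ge\frac12$ at $T=8L(2W+4)^{2L}$.*

### A. Sum rules for the hopping amplitudes

The main step shows that a lone particle cannot be insensitive to all distant piles unless the Pauli condition holds. For $k\in\mathcal K$ and a distance $r$, define

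$$w_k=k\left(\frac{|J_k|}{k|J_1|}\right)^{2r}. \tag{12}$$

Note that $w_1=1$. For each $k\ge2$, at most one $r$ gives $w_k=1$.

**Lemma 2.** *Let $r\ge6$, let $[y-r-3,y+r+3]\subset[1,L]$, and let $w_k\ne1$ for all $k\in\mathcal K$ with $k\ge2$. Suppose that*

$$E_{ae_y+e_x}=E_{ae_y}+E_{e_x} \tag{13}$$

*identically in $h$, for $x=y\pm r$ and all $1\le a\le n-1$. Then $v$ satisfies the Pauli condition.*

*Proof.* We compare residues on three kinds of planes. Take $x=y+r$. The choice $x=y-r$ gives the same relations with $+$ and $-$ exchanged.

In an amplitude $M$, a pile crossing initially empty sites must take the bonds in sequence. Each bond between two such sites contributes $J_k$ or $J_k^*$. The special sites below are at least three bonds apart, so only $k\in\mathcal K$ contribute, and all sums run over $\mathcal K$.

*(i) Exchange.* Take $\Delta=e_x-e_y$ and $m=ae_y+be_x$. The intermediate denominators are $k(h_y-h_i)$ for $y<i<x$. Hence

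$$\operatorname{Res}_\Delta(m)=\frac{|J_1|^{2r}}{\prod_{y<i<x}(h_y-h_i)^2}\sum_kw_k\big[\rho_k^+(a-k)\rho_k^-(b)-\rho_k^+(a)\rho_k^-(b-k)\big].$$

By Eq. (13), the residue for $(a,1)$ is the sum of those for $(a,0)$ and $(0,1)$. Together with the mirrored relation, this gives

$$\rho_1^\pm(a)=1+\sum_kw_k\,\rho_k^\pm(a-k)\big[\rho_k^\mp(1)-1\big],\qquad1\le a\le n-1. \tag{14}$$

*(ii) Transmission.* Take $z=x+3$ and $\Delta=e_z-e_y$. Since $z$ is empty, only $s=k>0$ occurs, and $\operatorname{Res}_\Delta(e_x)=0$.

For $m=ae_y+be_x$, the amplitude equals $u_k^+(a-k)$ times a factor independent of $a$. This factor is nonzero for $b=0$. Let $g_k$ be the ratio of its squared moduli for $b=1$ and $b=0$. Then Eq. (13) gives

$$\sum_k\tilde w_k\,\rho_k^+(a-k)\,(g_k-1)=0,$$

with weights $\tilde w_k>0$ independent of $a$. Letting $a$ run through $\mathcal K$ in increasing order shows that every $g_k=1$.

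A pile with $k\ge2$ cannot leave the singly occupied site $x$ before it has arrived there. So the order of the bonds is the same for $b=0$ and $b=1$, and only the two matrix elements at $x$ differ. Therefore

$$\rho_k^+(1)\,\rho_k^-(1)=g_k=1,\qquad k\in\mathcal K,\ k\ge2. \tag{15}$$

*(iii) Fusion.* Take $y<z<x$ and $\Delta=(k+1)e_z-ke_y-e_x$, with $k\in\mathcal K$. The residues of $ke_y$ and $e_x$ vanish, because neither admits a transition along $\Delta$. For $m=ke_y+e_x$, only $s=1$ is possible. So Eq. (13) forces $M(m\to m+\Delta)=0$.

To compute this amplitude, let $p=z-y$, $p'=x-z$, $\xi_i=k(h_y-h_{y+i})$, and $\xi'_j=h_x-h_{x-j}$. After $i$ steps of the pile and $j$ steps of the particle, the denominator is $\xi_i+\xi'_j$.

Let $S(i,j)$ be the sum, over all interleavings of these steps, of the product of inverse denominators, including the last one. It satisfies

$$(\xi_i+\xi'_j)\,S(i,j)=S(i-1,j)+S(i,j-1).$$

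By induction, $S(i,j)=(\xi_1\cdots\xi_i\,\xi'_1\cdots\xi'_j)^{-1}$. On the plane we have $\xi_p+\xi'_{p'}=0$, so $S(p,p'-1)=-S(p-1,p')$. The numerator depends only on whether the pile or the particle reaches $z$ last. Thus

$$M=J_k^{\,p-1}(J_1^*)^{p'-1}S(p-1,p')\,\big[u_k^-(1)\,u_1^+(0)-u_k^-(0)\,u_1^+(k)\big]^*. \tag{16}$$

This formula holds for all $p,p'\ge1$. Taking $z=y+3$ and setting $M=0$ gives, with the mirrored relation,

$$\rho_k^\mp(1)=\rho_1^\pm(k),\qquad k\in\mathcal K. \tag{17}$$

If $k=n-1$, both sides vanish by definition.

*(iv) Solution.* Equation (14) with $a=1$ gives $\rho_1^+(1)=\rho_1^-(1)$. Call this number $1+q$. It is a squared modulus, so $q$ is real and $q\ge-1$.

We claim that $\rho_k^\pm(1)=1$ for all $k\in\mathcal K$ with $k\ge2$. Suppose this holds for the smaller such $k$. For $1\le a<k$, Eq. (14) then reduces to

$$\rho_1^\pm(a)=1+q\,\rho_1^\pm(a-1),\qquad\rho_1^\pm(0)=1. \tag{18}$$

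In particular, $\rho_1^+(k-1)=\rho_1^-(k-1)$. At $a=k$, Eqs. (14) and (17) give

$$(1-w_k)\big[\rho_1^\pm(k)-1\big]=q\,\rho_1^\pm(k-1).$$

Since $w_k\ne1$, we get $\rho_1^+(k)=\rho_1^-(k)$. By Eq. (17), $\rho_k^+(1)=\rho_k^-(1)$, and by Eq. (15) both equal one. This proves the claim.

Consequently Eq. (18), which is the recursion of a $q$-deformed oscillator [15], holds for all $1\le a\le n-1$. A full site cannot absorb a particle, so

$$0=\rho_1^\pm(n-1)=1+q+\dots+q^{n-1}. \tag{19}$$

For real $q$, this requires $q=-1$ and even $n$. Equation (18) then gives Eq. (4). ∎

### B. Proof of Theorem 1

*Missing levels at strong fields.* Put $y=\lceil L/2\rceil$. At least $L/2-n-7\ge L/3$ distances $r$ meet the conditions on $r$ in Lemma 2. For each of them, Eq. (13) fails for some $a$ and some $x=y\pm r$. Hence there is one value of $a$ for which it fails at $L/3n$ or more sites $x$.

For these sites, $E_{ae_y}+E_{e_x}$ is not identically equal to any eigenvalue with $a+1$ particles. Indeed, the linear term in Eq. (7) excludes every label other than $ae_y+e_x$.

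*Continuation to arbitrary fields.* Let $\mathcal D\subset\mathbb C^L$ be the set where the characteristic polynomial of some particle-number sector has a multiple root. It is a proper algebraic subset, so its complement is connected.

Continue all eigenvalues along one path from $\mathcal U$ to any real point outside $\mathcal D$. Near that point they are analytic and list the spectrum. A combination that did not vanish identically still does not, so it vanishes only on a null set of real fields. Countably many such neighborhoods cover $\mathbb R^L\setminus\mathcal D$.

Thus, for almost every real $h$, the following holds:

> $(*)$ There are an eigenstate $\psi$ with $a$ particles, $1\le a\le n-1$, and energy $E$, and at least $L/3n$ one-particle eigenstates $\phi$ with energies $\varepsilon$, such that $E+\varepsilon$ is not an eigenvalue of the $(a+1)$-particle sector.

*From missing levels to spreading.* Let $d=\lfloor L/24n^2\rfloor$ and $\kappa=\max_{|x-y|\ge d}C_{xy}(\infty)$.

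The $a$-particle sector has dimension at most $L^a$. So some configuration $c$ has $|\langle c|\psi\rangle|^2\ge L^{-a}$. Let $X$ be its set of occupied sites, so that $|X|\le a$.

At most $4nd\le L/6n$ sites lie at distance less than $2d$ from $X$. The states $\phi$ in $(*)$ have total weight at least $L/3n$, and at most one on each site. They therefore have weight at least $L/6n$ on the remaining sites. There are at most $L^2$ pairs $(\phi,x)$, so some pair satisfies

$$|\phi(x)|^2\ge\frac1{6nL},\qquad\operatorname{dist}(x,X)\ge2d.$$

Set $O=\prod_{j\in X}|c_j\rangle\langle0|_j$ and $O'=|1\rangle\langle0|_x$. As in the construction of integrals of motion by time averaging [16], we extract one frequency from each:

$$\tilde O=\lim_{T\to\infty}\frac1T\int_0^Te^{-iEt}O(t)\,dt,\qquad\tilde O'=\lim_{T\to\infty}\frac1T\int_0^Te^{-i\varepsilon t}O'(t)\,dt.$$

These operators have norm at most one and raise the energy by exactly $E$ and $\varepsilon$. Since the spectrum of each sector is simple,

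$$\|\tilde O\Omega\|=|\langle c|\psi\rangle|,\qquad\|\tilde O'\Omega\|=|\phi(x)|,\qquad\tilde O\tilde O'\Omega=0. \tag{20}$$

The last equality is $(*)$.

Let $Q$ be the average of $\tilde O$ under conjugation by independent Haar unitaries on all sites at distance at least $d$ from $X$ [17]. Define $Q'$ from $\tilde O'$ and $x$ in the same way. Averaging one site at a time gives

$$\|\tilde O-Q\|\le aL\kappa,\qquad\|\tilde O'-Q'\|\le L\kappa.$$

The operators $Q$ and $Q'$ have disjoint supports, and $\Omega$ is a product state. So $\|QQ'\Omega\|=\|Q\Omega\|\,\|Q'\Omega\|$. Comparing with Eq. (20),

$$0\ge L^{-a/2}(6nL)^{-1/2}-2(a+1)L\kappa.$$

With $a\le n-1$ and $2\sqrt6<5$, this proves Eq. (9). Equation (6) would imply $\mathbb E\kappa\le CL^2e^{-\mu d}$, which contradicts Eq. (9) for large $L$. This proves (a).

Part (b) combines the factorization used by McCann [8] with Ref. [1]. For even $n$, write $\mathbb C^n=\mathbb C^2\otimes\mathbb C^{n/2}$ and $N_j=\sigma_j^+\sigma_j^-+2N'_j$. Take $v_{j,j+1}=-(\sigma_j^+\sigma_{j+1}^-+\text{H.c.})$. Then $H$ is a spin-$\frac12$ $XY$ chain plus the decoupled term $2\sum_jh_jN'_j$. Operators on the second factor never leave their site, so Eq. (6) follows from Ref. [1]. ∎

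### C. Proof of Theorem 2

Write $\varepsilon_j=E_{e_j}$. We first show that no difference $E_m-\varepsilon_j-\varepsilon_l$, with $m$ a two-particle configuration, vanishes identically. By the linear term, only $m=e_j+e_l$ needs checking. For the model (2), $u_1^-(a)=-1$ and $u_1^+(a)=-\omega^{-a}$ for $a=0,1$. There are three cases.

- If $|j-l|\ge2$, use the fusion plane with $k=1$ and any site $z$ between $j$ and $l$. The bracket in Eq. (16) has modulus $|1-\omega|\ne0$, while both one-particle residues vanish.

- If $l=j+1<L$, take $\Delta=e_{j+2}-e_j$. The paths $110\to020\to011$ and $110\to101\to011$ give $M=(\omega^{-1}-1)/(h_j-h_{j+1})$. The lone particle at $j$ has $M=1/(h_j-h_{j+1})$, and the one at $j+1$ has zero residue. Since $|\omega-1|^2=3\ne1$, the residues are not additive. The pair $(L-1,L)$ is treated in the mirrored way.

- If $j=l$, take $\Delta=e_{j'}-e_j$ for a neighbor $j'$. Both $2e_j$ and $e_j$ have residue $1$, whereas additivity would require a ratio of $2$.

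Let $H_1$ and $H_2$ be the one- and two-particle Hamiltonians. It follows that

$$\mathcal R(h)=\det(H_2\otimes1\otimes1-1\otimes H_1\otimes1-1\otimes1\otimes H_1)=\prod_{m,j,l}(E_m-\varepsilon_j-\varepsilon_l)$$

is a nonzero polynomial. It has $D\le L^4$ factors and degree at most $D$. Its coefficients lie in $\mathbb Z[\omega]$, so the nonzero ones have modulus at least one.

For every complex $z$, we have $\frac1{2W}\int_{-W}^W\ln|h-z|\,dh\ge\ln W-1$. Factorizing $\mathcal R$ in one variable at a time and passing to the leading coefficient therefore gives

$$\mathbb E\ln|\mathcal R|\ge-D\max(0,1-\ln W).$$

Each factor of $\mathcal R$ has modulus at most $\Lambda=4W+8$. Let $\delta$ be the smallest modulus, which is almost surely positive. Then $\mathbb E\ln(\Lambda/\delta)\le c_WL^4$. By Markov's inequality, with probability at least $1-\eta$,

$$\delta\ge\Lambda\,e^{-c_WL^4/\eta}. \tag{21}$$

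Now put $\chi_1=B_x^\dagger(t)B_y^\dagger\Omega$ and $\chi_2=B_y^\dagger B_x^\dagger(t)\Omega$. Both are unit vectors, because $B^\dagger$ is an isometry on states with at most one particle. In terms of the one- and two-particle eigenvectors $\phi_j$ and $\psi_m$,

$$\langle\chi_2|\chi_1\rangle=\sum_{m,j,l}\phi_j(x)\,\phi_l(y)^*\,\langle B_y^\dagger\phi_j|\psi_m\rangle\langle\psi_m|B_x^\dagger\phi_l\rangle\,e^{i(E_m-\varepsilon_j-\varepsilon_l)t}.$$

By the Cauchy–Schwarz inequality, the moduli of the coefficients sum to at most $L$. Every frequency has modulus at least $\delta$. Hence

$$\left|\frac1T\int_0^T\langle\chi_2|\chi_1\rangle\,dt\right|\le\frac{2L}{T\delta}. \tag{22}$$

Since $\|\chi_1-\chi_2\|^2=2-2\operatorname{Re}\langle\chi_2|\chi_1\rangle$, Eq. (10) follows. At $T=4L/\delta$ the time average of $\|\chi_1-\chi_2\|^2$ is at least one, and Eq. (21) gives the stated time. ∎

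### D. Proof of Theorem 3

The projectors $P_j=|2\rangle\langle2|_j$ are conserved. Doubly occupied sites act as walls, which cut the chain into spin-$\frac12$ $XY$ segments. For the upper bound we use a Duhamel comparison of the kind used for sparse perturbations in Refs. [16,18].

Let $d=|x-y|\ge4$, since smaller distances are trivial. Let $V_x$ be the sum of the bond terms touching $x$. Let $G$ be either $V_x$ or an operator on site $x$, of norm at most one, that commutes with $P_x$.

Denote by $G^I(t)$ the evolution with $H$ restricted to $I=\{j:|j-x|<d\}$. It commutes with $A'_y$. If $V_\partial$ is the sum of the bonds leaving $I$, then

$$\sup_{|t|\le T}\|G(t)-G^I(t)\|\le T\sup_s\|[G^I(s),V_\partial]\|.$$

All operators on the right commute with every $P_j$, so we may fix the positions of the walls. The commutator is then bounded by a constant times a sum of quantities $C_{x'z}(\infty)$ for a single $XY$ segment. Here $|x'-x|\le1$, $z$ is an end of $I$ with $|z-x|=d-1$, and the segment contains both sites.

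Over all wall patterns, at most $4d$ segments of this kind occur. Summing the bound of Ref. [1] over them gives

$$\mathbb E\sup_{|t|\le T}\max_{A'_y}\|[G(t),A'_y]\|\le CTd\,e^{-\mu d}. \tag{23}$$

It remains to treat $A=|2\rangle\langle b|_x$ with $b=0,1$, and its adjoint. Put $H'=H-V_x$. Since $HP_x=H'P_x$ and $[H',A]=(2-b)h_xA$,

$$A(t)=e^{i(2-b)h_xt}A\,U(t),\qquad U(t)=e^{iH't}e^{-iHt}.$$

The unitary $U$ satisfies $\dot U=-iU\,V_x(t)$. Therefore

$$\sup_{|t|\le T}\|[A(t),A'_y]\|\le T\sup_{|s|\le T}\|[V_x(s),A'_y]\|.$$

Applying Eq. (23) and decreasing $\mu$ proves Eq. (11).

For the lower bound, let $K_j$ be the one-particle Hamiltonian on the first $j$ sites, and let $f_j(E)=\det(E-K_j)$. Then $f_j=(E-h_j)f_{j-1}-f_{j-2}$, with $f_0=1$ and $f_{-1}=0$. Put $\Gamma=2W+4$. For $|E|\le W+2$, reading this recursion backwards gives

$$\max(|f_L|,|f_{L-1}|)\ge\Gamma^{-L}.$$

If $\varepsilon'$ is an eigenvalue of $K_{L-1}$, then $f_{L-1}(\varepsilon')=0$, so $|f_L(\varepsilon')|\ge\Gamma^{-L}$. Each of the $L$ linear factors of $f_L(\varepsilon')$ has modulus at most $\Gamma$. The spectra of $K_{L-1}$ and $K_L$ are thus at distance at least $\delta=\Gamma^{-2L}$.

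Take $A=|1\rangle\langle0|_1$ and $A'=|2\rangle\langle0|_L$. The unit vector $\chi_1=A(t)A'\Omega$ oscillates with the eigenvalues of $K_{L-1}$, while $\chi_2=A'A(t)\Omega$ oscillates with those of $K_L$. The coefficients of their overlap again have moduli summing to at most $L$, so Eq. (22) applies. At $T=8L/\delta$, the time average of $\|\chi_1-\chi_2\|^2$ is at least $\frac12$. ∎

## V. Conclusions

The absence of single-particle localization for $\mathbb Z_3$ FPFs is not special to the tight-binding Hamiltonian, to a range of disorder, or to small systems. Within the class (1) with $J_1\neq0$, no choice of correlated hopping, pair hopping, or interaction restores it. Hermiticity makes the parameter $q$ in Eq. (19) real, and a finite occupation limit then forces $q=-1$ and even $n$. The same proof covers every integer-spin chain of the form (1), including the correlated spin-1 $XY$ chain of Ref. [3] at any phase.

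Statement $(*)$ has a purely spectral consequence as well. For odd $n$, $L\ge24n^2$, and almost every potential, these chains do not have a single-particle spectrum $\sum_jm_j\varepsilon_j$ with $0\le m_j\le n-1$. Within this class, this gives a negative answer to McCann's question [8] for odd primes.

The results have three limitations. The lower bounds concern operator norms and are witnessed by states with at most $n$ particles, so they do not describe typical states at finite density. The logarithmic upper bound is proved only for the chain of Theorem 3, whose doubly occupied sites are frozen. Finally, Theorem 1 does not cover hopping beyond nearest neighbors. Whether the model (2) has a stable MBL phase, and a transition at finite $W$, remains open.

## Appendix: Derivation of Lemma 1

Let $V=\sum_jv_{j,j+1}$. On $\mathcal U$, the eigenvalue $E=E_m$ obeys the Brillouin–Wigner equation

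$$E=m\cdot h+\sum_{\alpha\ge1}\ \sum_{m^{(1)},\dots,m^{(\alpha-1)}\ne m}\frac{\langle m|V|m^{(\alpha-1)}\rangle\cdots\langle m^{(1)}|V|m\rangle}{\prod_{i=1}^{\alpha-1}(E-m^{(i)}\cdot h)}.$$

Expand the denominators around $E=m\cdot h$. The term $E_m^{(\alpha)}$ is then built from closed walks of length $\alpha$ with bare denominators, and from shorter walks multiplied by lower orders of $E_m$.

A bare denominator vanishes identically on the plane $\Delta\cdot h=0$ only if $m^{(i)}=m+s\Delta$ for a nonzero integer $s$. Each step moves particles across at most one bond, and this configuration requires transport across $R$ bonds. A closed walk through it therefore has at least $2R$ steps. By induction, all orders below $2R$ are regular at generic points of the plane.

At order $2R$, the only singular terms are walks of length exactly $2R$ with bare denominators. Such a walk reaches $m+s\Delta$ at its midpoint, where the denominator is $-s\,\Delta\cdot h$, and it has no other singular denominator. Each half uses each of the $R$ bonds once.

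The outgoing halves sum to $M(m\to m+s\Delta)$. Since $V$ is Hermitian and $h$ is real, the returning halves sum to its complex conjugate. This gives Eq. (8).
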